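\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Intersection patterns of balls are algorithmically unrecognizable in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{diagram} is a finite list of requirements of the form $B_i\subseteq B_j$ or $B_i\cap B_j=\emptyset$. Whether a diagram can be realized by topological discs in the plane is known to be decidable. We prove that for every fixed $d\geq 3$ it is undecidable whether a diagram can be realized by topological balls in $\R^d$. Tancer and Tonkonog proved undecidability of a related problem, the recognition of nerves of good covers, for $d\geq5$.

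We also answer their question about the metastable range. If $k\le\frac{2d-3}3$, then the $k$-dimensional nerves of good covers in $\R^d$ can be recognized in polynomial time. The characterization behind the algorithm applies to $k$-Leray complexes of any dimension. In particular, for $k\geq3$ every $k$-Leray complex is the nerve of a good cover in $\R^{2k+1}$. Finally, we disprove their conjecture relating good covers to PL embeddings.
\end{abstract}

\section{Introduction}

Which combinatorial patterns can be formed by sets of a simple shape in $\R^d$? For convex sets this question has been studied since Helly's theorem; see the surveys~\cite{bk,tancer13}. We consider its topological version, in which the sets are balls, and ask in which dimensions an algorithm can answer it.

\heading{Nerves of good covers.}
The \emph{nerve} of a finite family of sets is the simplicial complex formed by the subfamilies with a common point. A finite family of open subsets of $\R^d$ is a \emph{good cover} if all its nonempty intersections are contractible. Following~\cite{tt}, we call the nerves of such families \emph{topologically $d$-representable}. We add the words \emph{by balls} if the nonempty intersections can be chosen homeomorphic to $\R^d$.

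Tancer and Tonkonog~\cite{tt} proved that topological $d$-representability is undecidable for $d\geq5$. The bound on $d$ comes from S.\,P.~Novikov's theorem on the unrecognizability of spheres. No argument of this kind can work in dimension three, where spheres are recognizable and even embeddability of simplicial complexes is decidable~\cite{mstw}.

\heading{Diagrams.}
A nerve does not record which sets lie inside which. We show that if this information is prescribed, in place of the topology of the intersections, then undecidability begins in dimension three.

\begin{definition}
A \emph{diagram} consists of finitely many symbols $B_i$ and a list of requirements, each of the form $B_i\subseteq B_j$ or $B_i\cap B_j=\emptyset$. A \emph{realization} in $\R^d$ assigns nonempty subsets of $\R^d$ to the symbols so that all the requirements hold. A \emph{ball} in $\R^d$ is a subset homeomorphic to the closed $d$-dimensional ball.
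\end{definition}

In the plane this is a case of \emph{topological inference}~\cite{gpp}, a close relative of the recognition of string graphs.

\begin{theorem}[\cite{ss,sss}]
It is decidable, and in NP, whether a given diagram can be realized by balls in $\R^2$.
\end{theorem}

In every higher dimension the answer is the opposite.

\begin{theorem}[main result]\label{t:main}
For each $d\geq3$ it is algorithmically undecidable whether a given diagram can be realized by balls in $\R^d$.

More precisely, there is a computable family of diagrams such that each member either can be realized by PL balls in $\R^d$, all but seven of them convex, or cannot be realized even by contractible subsets of $\R^d$, and no algorithm decides which case occurs.
\end{theorem}

By the second statement the theorem also holds for open balls, for PL balls and for contractible sets.

\begin{corollary}\label{c:main}
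For each $d\geq3$ the following problems are undecidable.
\begin{enumerate}
\item[\rm(a)] Given a family $\mathcal C$ of subsets of $\{1,\dots,n\}$, are there balls $B_1,\dots,B_n$ in $\R^d$ with $\mathcal C=\{\{i:x\in B_i\}:x\in\R^d\}$?
\item[\rm(b)] Given a $d$-dimensional simplicial complex and a list of pairs of its faces, is there a continuous map to $\R^d$ under which the two faces of each listed pair have disjoint images?
\end{enumerate}
\end{corollary}

Part (a) asks whether an Euler diagram can be drawn. Part (b) is the analogue of weak realizability of graphs, which is decidable in the plane~\cite{ss,sss}.

\heading{Related problems.}
A family $\mathcal C$ as in (a) is also called a \emph{code}. Chen, Frick and Shiu~\cite{cfs} showed that the codes of good covers are unrecognizable when the dimension is unrestricted. Bukh and Jeffs~\cite{bj} showed that the codes of convex sets in the plane are recognizable. Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev~\cite{knpz} proved undecidability, even in the plane, for spatial languages that can speak about unions and complements of regions and about their connectedness. A diagram uses only two binary relations and no operations on sets.

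\heading{Good covers in the metastable range.}
Question~7.2 of~\cite{tt} asks for which $k$ and $d$ topological $d$-representability of $k$-dimensional complexes is decidable. It singles out the \emph{metastable range} $k\le\frac{2d-3}3$. In the nontrivial part of this range, an algorithm was given there only for barycentric subdivisions and $d=2k$. We settle the whole range.

Call a complex \emph{$k$-Leray} if the links of all its faces, including the empty face, have no reduced homology in degrees $\geq k$ over any field.

\begin{theorem}\label{t:meta}
Fix $k\geq1$ and $d$ with $k\le\frac{2d-3}3$.
\begin{enumerate}
\item[\rm(a)] It is decidable in polynomial time whether a complex of dimension at most $k$ is topologically $d$-representable.
\item[\rm(b)] If $k\geq3$, it is decidable whether a $k$-Leray complex, of any dimension, is topologically $d$-representable.
\end{enumerate}
In both cases every representable complex is representable by balls.
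\end{theorem}

By the nerve theorem, topologically $d$-representable complexes are $d$-Leray. Many topological Helly-type theorems are proved through this fact, and one would like to know what finer properties nerves have; compare~\cite[Problem~2.3]{bk}. Up to a factor of two in the dimension, nerves of good covers have none.

\begin{corollary}\label{c:leray}
For $k\geq3$, every $k$-Leray complex is topologically $(2k+1)$-representable by balls.
\end{corollary}

For convex sets no such bound exists, even for $2$-Leray complexes~\cite{tancer10}.

Theorem~\ref{t:main} is proved in Sections~\ref{s:method}--\ref{s:no}, and Theorem~\ref{t:meta} in Section~\ref{s:meta}, where we also disprove Conjecture~3.2 of~\cite{tt}. We do not settle whether nerves of good covers in $\R^3$ are recognizable. That problem is different from the one in Theorem~\ref{t:main}; see Section~\ref{s:further}.

\section{Preliminaries}

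All complexes are finite, apart from triangulations of $\R^d$, and we identify a complex with its geometric realization. We use regular neighborhoods and general position as in~\cite{rs}, and basic homotopy theory as in~\cite{hatcher}.

\heading{Weakly injective maps.}
A continuous map $f\colon T\to\R^d$ of a simplicial complex is \emph{weakly injective} if disjoint faces have disjoint images. Then disjoint subcomplexes have disjoint images too.

The \emph{deleted product} $\tilde T$ is the union of the cells $\sigma\times\tau$ over all pairs of disjoint faces. Exchanging the factors is a free involution of $\tilde T$. It is classical that $\tilde T$ is an equivariant deformation retract of $\{(x,y)\in T\times T:x\neq y\}$~\cite{wu}. A weakly injective map has a \emph{Gauss map}
$$
\tilde f\colon\tilde T\to S^{d-1},\qquad \tilde f(x,y)=\frac{f(x)-f(y)}{\|f(x)-f(y)\|},
$$
which is equivariant for the antipodal involution of the sphere.

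\heading{Intersection numbers.}
Let $a$ and $b$ be subcomplexes of $T$ that are compact manifolds, with $\dim a+\dim b=d$ and $\partial a\cap b=a\cap\partial b=\emptyset$. Then $\partial(a\times b)$ is a mod $2$ cycle in $\tilde T$. The mod $2$ intersection number $I_f(a,b)$ of $f|_a$ and $f|_b$ equals the mod $2$ degree of $\tilde f$ on this cycle. The next lemma is a form of van Kampen's parity argument.

\begin{lemma}\label{l:parity}
Let $T$ triangulate a convex $d$-polytope $\Delta\subset\R^d$, and let $f\colon T\to\R^d$ be weakly injective. Then $I_f(a,b)=I_{\mathrm{id}}(a,b)$ for all $a,b$ as above.
\end{lemma}

\begin{proof}
Choose an interior point $c$ of $\Delta$ and a small $\delta>0$. Move a pair $(x,y)$ of distinct points of $\Delta$ linearly to $(c+\delta u,c-\delta u)$, where $u=(x-y)/\|x-y\|$. The two points stay distinct and stay in $\Delta$. Hence the Gauss map of the identity is an equivariant homotopy equivalence $\tilde T\to S^{d-1}$.

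Its equivariant homotopy inverse, followed by $\tilde f$, is an antipodal self-map of $S^{d-1}$. This map has odd degree by Borsuk's theorem. Thus the two Gauss maps agree on mod $2$ homology.
\end{proof}

\heading{The word problem.}
By the theorem of P.\,S.~Novikov and Boone~\cite{novikov,boone}, there is a finitely presented group
$$
G=\langle y_1,\dots,y_n\mid r_1,\dots,r_m\rangle
$$
for which no algorithm decides whether a given word equals $1$. We fix such a presentation. Let $F$ be the free group on $y_1,\dots,y_n$, and let $H$ be the subgroup of $F\times F$ generated by
\begin{equation}\label{e:gens}
(y_1,y_1),\dots,(y_n,y_n),\quad (r_1,1),\dots,(r_m,1).
\end{equation}

\begin{theorem}[Mihailova~\cite{mihailova}]\label{t:mih}
For $w\in F$, we have $(w,1)\in H$ if and only if $w=1$ in $G$.
\end{theorem}

\section{The proof method}\label{s:method}

Fix $d\geq3$. We place a handlebody $V$ in the complement of two trivial links $U$ and $U'$ of codimension two. A loop in $V$ determines one word by winding around $U$ and another by winding around $U'$. We arrange that the pairs of words obtained in this way are exactly the elements of $H$. Our diagram then asks for a loop in $V$ with the pair of words $(w,1)$.

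The difficulty is that a diagram cannot prescribe the positions of $U$, $U'$ and $V$. It forces only a weakly injective image of them, which may be knotted and singular. We show that the relevant part of the picture survives every such map.

\heading{Walls.}
Choose $4n$ pairwise disjoint parallel $(d-1)$-dimensional cubes
$$
W_1,\dots,W_{2n},\ W'_1,\dots,W'_{2n}
$$
in $\R^d$, called \emph{walls}, and a point $p$ outside them. Put $U=\bigcup_i\partial W_i$ and $U'=\bigcup_i\partial W'_i$.

The group $\pi_1(\R^d\setminus U,p)$ is free on generators $z_1,\dots,z_{2n}$. A loop transverse to the walls represents the word that records its signed crossings with $W_1,\dots,W_{2n}$. We regard $F$ as a subgroup by setting $y_i=z_{2i-1}z_{2i}$. In the same way, using the walls $W'_i$, we regard $F$ as a subgroup of $\pi_1(\R^d\setminus U',p)$. So some loops at $p$ in $\R^d\setminus(U\cup U')$ \emph{spell} a pair in $F\times F$. Every pair can be spelled, since the complement of the walls is connected.

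\heading{The handlebody.}
Choose a PL embedded wedge $R$ of $n+m$ circles at $p$. We take it disjoint from $U\cup U'$ and transverse to the walls, with its circles spelling the pairs~\eqref{e:gens}. Let $V$ be a regular neighborhood of $R$ disjoint from $U\cup U'$, and let $\Sigma=\partial V$. Let $\eps$ be a short segment from $p$ to a point $q$, lying in the interior of $V$ and missing the walls.

Given $w\in F$, choose a PL arc $\omega$ from $p$ to $q$ in $\R^d\setminus U$, transverse to the walls, such that the loop $\omega\eps^{-1}$ represents $w$ in $\pi_1(\R^d\setminus U,p)$.

Finally, let $T$ triangulate a large $d$-simplex containing all these objects in its interior, so that each of them is a subcomplex. We take $T$ so fine that the closed star of $p$ misses the walls and no edge of $R$ or $\omega$ has both endpoints on walls. All choices can be made with rational coordinates and computed from $w$.

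\heading{The diagram.}
The diagram $\D_w$ has a symbol $B_\sigma$ for each nonempty face $\sigma$ of $T$, and seven further symbols $L,C,C',D_1,D_2,D_1',D_2'$. For a subcomplex $A$ of $T$, a requirement on $B_A$ stands for the same requirement on every $B_\sigma$ with $\sigma\in A$. The requirements are as follows.
\begin{description}
\item[(R1)] $B_\sigma\subseteq B_\tau$ if $\sigma\subseteq\tau$, and $B_\sigma\cap B_\tau=\emptyset$ if $\sigma\cap\tau=\emptyset$.
\item[(R2)] Each of $L$, $C$, $C'$ contains $B_p$ and $B_q$, and $L$ is disjoint from $B_\Sigma$.
\item[(R3)] $D_1$ contains $L$ and $C$, and $D_2$ contains $C$ and $B_\omega$. Both $D_1$ and $D_2$ are disjoint from $B_U$.
\item[(R4)] $D_1'$ contains $L$ and $C'$, and $D_2'$ contains $C'$ and $B_\eps$. Both $D_1'$ and $D_2'$ are disjoint from $B_{U'}$.
\end{description}
These requirements encode the following object.

\begin{definition}
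A \emph{solution} for $w$ consists of a weakly injective map $f\colon T\to\R^d$ and a path $v$ from $f(p)$ to $f(q)$ such that
\begin{description}
\item[(S1)] $v$ misses $f(\Sigma)$;
\item[(S2)] $v$ is homotopic to $f\circ\omega$ in $\R^d\setminus f(U)$, with fixed endpoints;
\item[(S3)] $v$ is homotopic to $f\circ\eps$ in $\R^d\setminus f(U')$, with fixed endpoints.
\end{description}
\end{definition}

\begin{proposition}\label{p:yes}
If $w=1$ in $G$, then there is a solution for $w$, and $\D_w$ can be realized by PL balls in $\R^d$ with all the sets $B_\sigma$ convex.
\end{proposition}

\begin{proposition}\label{p:no}
If $\D_w$ can be realized by contractible subsets of $\R^d$, then there is a solution for $w$. If there is a solution for $w$, then $w=1$ in $G$.
\end{proposition}

The two propositions are proved in the next two sections.

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
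By Propositions~\ref{p:yes} and~\ref{p:no}, the first case of the theorem holds for $\D_w$ when $w=1$ in $G$, and the second case holds otherwise. An algorithm distinguishing them would solve the word problem in $G$.

Whether a family of sets realizes a diagram depends only on its code, and there are finitely many codes on given symbols. So an algorithm for problem (a) would decide realizability of diagrams by balls.

For (b), add to $T$ a new path $v$ of two edges from $p$ to $q$. Then add a cone over the cycle $v\cup\omega$ and a cone over the cycle $v\cup\eps$. List all pairs of disjoint faces of $T$. List also every face of $v$ with every face of $\Sigma$, every face of the first cone with every face of $U$, and every face of the second cone with every face of $U'$. A map with the required property exists exactly when there is a solution for $w$.
\end{proof}

\section{Trivial words give realizable diagrams}

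A null-homotopic curve in an open subset of $\R^3$ need not lie in a ball inside that subset. This is why (R3) and (R4) use two balls each. The next lemma shows that two suffice. It is related to Kinoshita's observation that the three cycles of a theta-curve can be knotted independently~\cite{kinoshita}.

\begin{lemma}\label{l:two}
Let $O\subseteq\R^d$ be open, $d\geq3$. Let $c\subset O$ be a PL simple closed curve that is null-homotopic in $O$, and let two points divide $c$ into arcs $e_1$ and $e_2$. Then these points are joined by a PL arc $e$, otherwise disjoint from $c$, such that each of $e_1\cup e$ and $e_2\cup e$ lies in the interior of a PL ball contained in $O$.
\end{lemma}

\begin{proof}
Call $c$ \emph{splittable} if the conclusion holds for some pair of points. It then holds for every pair, since an ambient isotopy of $O$ preserving $c$ moves any pair of distinct points of $c$ to any other. Splittability is invariant under ambient PL isotopies of $O$, and the boundary of a small triangle is splittable.

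By general position, $c$ can be obtained from the boundary of a small triangle by ambient isotopies and, if $d=3$, finitely many crossing changes. It remains to show that a crossing change preserves splittability.

Up to isotopy, a crossing change has the following form. There is an arc $\delta\subset O$ that meets $c$ only in its distinct endpoints $a_1,a_2$. We push a finger of $c$ from $a_1$ along $\delta$ and hook it around $c$ at $a_2$. This can be done in an arbitrarily thin neighborhood of $\delta$.

Divide $c$ so that $a_i$ is an interior point of $e_i$, and let $e$ be an arc as in the conclusion. After a small ambient isotopy fixing $c$, the arc $e$ misses $\delta$. We perform the crossing change away from $e$, and it replaces $e_1$ by an arc $e_1'$. The curve $e_2\cup e$ is unchanged. The curve $e_1'\cup e$ is ambient isotopic in $O$ to $e_1\cup e$, because the finger can be retracted when $e_2$ is ignored. So the new curve is splittable.
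\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:yes}]
By Theorem~\ref{t:mih}, some product of the circles of $R$ and their inverses spells $(w,1)$. By general position there is a PL arc $v$ from $p$ to $q$ in the interior of $V$ such that $v\eps^{-1}$ is homotopic in $V$ to this product, and $v$ meets $\omega\cup\eps$ only in its endpoints. The identity map and $v$ form a solution.

Apply Lemma~\ref{l:two} to $v\cup\omega$ in $\R^d\setminus U$. We get an arc $e$ and PL balls $D_1,D_2\subset\R^d\setminus U$ whose interiors contain $v\cup e$ and $\omega\cup e$, respectively. Applying it to $v\cup\eps$ in $\R^d\setminus U'$ gives $e'$, $D_1'$ and $D_2'$.

Let $L$, $C$, $C'$ be regular neighborhoods of the arcs $v$, $e$, $e'$. They are PL balls. We take them so thin that $L$ misses $\Sigma$ and the inclusions among the seven sets hold. Finally, let $B_\sigma=\sigma+[-\delta,\delta]^d$. Each remaining requirement is of one of three kinds: it is an inclusion from (R1), it compares two disjoint compact sets, or it compares a compact set with a ball containing it in its interior. So all requirements hold for small $\delta>0$.
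\end{proof}

\section{A nontrivial word is an obstruction}\label{s:no}

In this section we prove Proposition~\ref{p:no}.

\heading{From a realization to a solution.}
Suppose that $\D_w$ is realized by contractible sets. We construct $f\colon T\to\R^d$ with $f(\sigma)\subseteq B_\sigma$ by induction on the dimension of $\sigma$. By (R1), the boundary of $\sigma$ is already mapped into $B_\sigma$, and the map extends because $B_\sigma$ is contractible. By (R1) again, $f$ is weakly injective.

By (R2) there are paths $v$, $e$, $e'$ from $f(p)$ to $f(q)$ in $L$, $C$, $C'$, respectively, and $v$ satisfies (S1). The path $v$ is homotopic to $e$ in $D_1$, and $e$ is homotopic to $f\circ\omega$ in $D_2$. Both sets miss $f(U)$, which gives (S2). In the same way (R4) gives (S3).

\heading{From a solution to the subgroup $H$.}
Now let $(f,v)$ be any solution. The conditions on a solution say that certain compact sets are disjoint. They therefore persist if we replace $f$ by a close PL approximation with the same values at $p$ and $q$. So we assume that $f$ is PL.

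Let $\Phi$ be the free product of $2n$ groups of order two, with generators $s_1,\dots,s_{2n}$. The substitution $z_i\mapsto s_i$ sends $y_i$ to $s_{2i-1}s_{2i}$. These elements have infinite order and lie in different factors of the free decomposition $\Phi=\langle s_1,s_2\rangle*\dots*\langle s_{2n-1},s_{2n}\rangle$. Hence the substitution is injective on $F$. We use it to regard $F$ as a subgroup of $\Phi$, and $H$ as a subgroup of $\Phi\times\Phi$. Put $x_0=f(p)$.

\begin{claim}\label{c:walls}
There is a homomorphism $A\colon\pi_1(\R^d\setminus f(U),x_0)\to\Phi$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $A$ is trivial on loops that miss $f(W_1\cup\dots\cup W_{2n})$.
\item[\rm(ii)] If $\gamma$ is a circle of $R$ or the loop $\omega\eps^{-1}$, then $A(f\circ\gamma)$ is the element of $F$ represented by $\gamma$ in $\R^d\setminus U$.
\end{enumerate}
There is an analogous homomorphism $A'$ for $U'$, the walls $W_i'$ and the circles of $R$.
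\end{claim}

Let $N=\R^d\setminus f(U\cup U')$, and let $\rho=(A,A')\colon\pi_1(N,x_0)\to\Phi\times\Phi$.

\begin{claim}\label{c:barrier}
If a loop $\lambda$ at $x_0$ in $N$ misses $f(\Sigma)$, then $\rho(\lambda)\in H$.
\end{claim}

The two claims finish the proof. Indeed, let $\lambda=v\cdot(f\circ\eps)^{-1}$. This loop lies in $N\setminus f(\Sigma)$, by (S1)--(S3) and because $\eps$ is disjoint from $U\cup U'\cup\Sigma$. By (S2) and Claim~\ref{c:walls}(ii) we have $A(\lambda)=w$, and by (S3) we have $A'(\lambda)=1$. So $(w,1)\in H$ by Claim~\ref{c:barrier}, and $w=1$ in $G$ by Theorem~\ref{t:mih}.

\begin{proof}[Proof of Claim~\ref{c:walls}]
We imitate the usual map from the group of a boundary link to a free group. Triangulate $\R^d$ so that $f$ is simplicial on a subdivision of $T$. Let $M_i=f_*(W_i)$, viewed as a simplicial $(d-1)$-chain mod $2$. Its boundary is supported in $f(U)$. The sets $f(W_i)$ are pairwise disjoint and miss $x_0$, since $f$ is weakly injective.

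Follow a loop in $\R^d\setminus f(U)$ that is in general position, and write $s_i$ whenever it crosses a simplex of $M_i$. Under a generic homotopy in $\R^d\setminus f(U)$ this word changes in two ways. Two consecutive crossings of one simplex may appear or disappear. Alternatively, the loop may sweep across a $(d-2)$-simplex $\eta$ not contained in $f(U)$. The simplices of our chains that contain $\eta$ belong to a single $M_i$, and their number is even because $\eta$ does not occur in $\partial M_i$. Neither change affects the element of $\Phi$. This defines $A$, and (i) is immediate.

For (ii), cut $\gamma$ into edges that miss $W_1\cup\dots\cup W_{2n}$ and arcs of two edges that cross one wall $W_i$ at the middle vertex. This is possible by the choice of $T$. The image of an edge of the first kind misses all $f(W_j)$ and contributes nothing. The image of an arc $a$ of the second kind misses $f(W_j)$ for $j\neq i$. So it contributes $s_i$ raised to the power $I_f(a,W_i)$. By Lemma~\ref{l:parity}, this exponent equals $I_{\mathrm{id}}(a,W_i)=1$.
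\end{proof}

\begin{proof}[Proof of Claim~\ref{c:barrier}]
We have $f(V)\subset N$, since $V$ is disjoint from $U\cup U'$. The group $\pi_1(V,p)$ is generated by the circles of $R$. By Claim~\ref{c:walls}(ii), $\rho$ sends their images to the generators~\eqref{e:gens} of $H$.

Let $(\hat N,\hat x_0)\to(N,x_0)$ be the covering that corresponds to the subgroup $\rho^{-1}(H)$. By the previous paragraph, $f|_V$ lifts to a map $\hat f\colon V\to\hat N$ with $\hat f(p)=\hat x_0$.

We first show that $\hat f(V)$ meets the fiber over $x_0$ only in $\hat x_0$. Suppose that $z\in V$ and $f(z)=x_0$. By weak injectivity, the smallest face of $T$ containing $z$ has $p$ as a vertex. This face lies in $V$ and misses all walls. The image of the segment from $p$ to $z$ is therefore a loop that misses the images of all walls. By Claim~\ref{c:walls}(i), $\rho$ is trivial on this loop. So it lifts to a loop, and $\hat f(z)=\hat x_0$.

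The space $\hat N$ is a $d$-manifold. For $\hat x\notin\hat f(\Sigma)$, let $\deg(\hat x)\in\Z/2$ be the mod $2$ degree of $\hat f$ at $\hat x$. This function is locally constant on $\hat N\setminus\hat f(\Sigma)$, and it vanishes outside $\hat f(V)$. All preimages of $x_0$ in $V$ are mapped to $\hat x_0$, so Lemma~\ref{l:parity} gives
$$
\deg(\hat x_0)=I_f(p,V)=I_{\mathrm{id}}(p,V)=1.
$$

Now lift $\lambda$ to a path starting at $\hat x_0$. The lift misses $\hat f(\Sigma)$, so its endpoint also has degree $1$. The endpoint therefore lies in $\hat f(V)$. It also lies over $x_0$, so it is $\hat x_0$. Thus $\lambda$ lifts to a loop, which means that $\rho(\lambda)\in H$.
\end{proof}

\section{Nerves of good covers in the metastable range}\label{s:meta}

We now turn to Theorem~\ref{t:meta}. This section is independent of the previous three. For a family of sets $X_v$ indexed by the vertices of a complex $K$, and a nonempty set $\sigma$ of vertices, we write $X_\sigma=\bigcap_{v\in\sigma}X_v$.

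\heading{Models.}
A \emph{model} of $K$ is a complex $P$ covered by subcomplexes $P_v$ such that $P_\sigma$ is contractible for $\sigma\in K$ and empty for $\sigma\notin K$. The barycentric subdivision $\sd K$, covered by the closed stars of the vertices of $K$, is a model of dimension $\dim K$. For a model $P$ we put
$$
\partial P_\sigma=\bigcup_{\tau\supsetneq\sigma}P_\tau,\qquad
E(P)=\bigcup_{\sigma\cup\tau\notin K}P_\sigma\times P_\tau .
$$
The set $E(P)$ is an invariant subcomplex of the deleted product $\tilde P$.

\begin{theorem}\label{t:char}
Let $K$ have a model $P$ of dimension at most $k$, where $1\le k\le\frac{2d-3}3$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $K$ is topologically $d$-representable by balls.
\item[\rm(ii)] $K$ is topologically $d$-representable.
\item[\rm(iii)] There is an equivariant map $E(P)\to S^{d-1}$.
\end{enumerate}
\end{theorem}

Necessary conditions like (iii) appear in~\cite[Section~6]{tt} and in the work of White~\cite{white}. The new point is sufficiency. For barycentric subdivisions it was obtained in~\cite{tt} by embedding $K$ itself. That is impossible in general, since a simplex of any dimension is representable. We instead allow the model to have double points and repair them afterwards, in the spirit of Stallings' embeddings up to homotopy type~\cite{stallings65}.

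We use two known theorems. The first is a special case of Skopenkov's version of Weber's disjunction argument.

\begin{theorem}[{\cite[Disjunction Theorem~3.1]{skopenkov}}]\label{t:disj}
Let $P$ be a complex of dimension at most $k$, where $1\le k\le\frac{2d-3}3$, and let $E$ be an invariant subcomplex of $\tilde P$. If there is an equivariant map $E\to S^{d-1}$, then there is a PL map $f\colon P\to\R^d$ with $f(\alpha)\cap f(\beta)=\emptyset$ for every cell $\alpha\times\beta$ of $E$.
\end{theorem}

\begin{theorem}[\v{C}adek, Kr\v{c}\'al and Vok\v{r}\'inek~\cite{ckv}]\label{t:ckv}
For fixed $d\geq3$ it is decidable in polynomial time whether a complex of dimension at most $2d-3$ with a free simplicial involution has an equivariant map to $S^{d-1}$.
\end{theorem}

\heading{Repairing the double points.}

\begin{lemma}\label{l:repair}
Under the assumptions of Theorem~\ref{t:char}, condition {\rm(iii)} implies that some model of $K$ of dimension at most $k$ is PL embeddable in $\R^d$.
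\end{lemma}

\begin{proof}
Theorem~\ref{t:disj} gives a PL map $f\colon P\to\R^d$ such that
\begin{equation}\label{e:disj}
f(P_\sigma)\cap f(P_\tau)=\emptyset\quad\text{whenever }\sigma\cup\tau\notin K .
\end{equation}
A small perturbation preserves this, so we may put $f$ in general position. Since $3k<2d$, no point has three preimages. Let $S\subseteq P$ be the closure of the set of points at which $f$ is not injective. Then $S=f^{-1}(f(S))$, and $\dim S\le t:=2k-d$. If $t<0$, then $f$ is an embedding and we are done. So let $t\geq0$. The assumption on $k$ and $d$ gives
\begin{equation}\label{e:dim}
t+2\le k\qquad\text{and}\qquad (t+2)+k<d .
\end{equation}

Start with $X=f(P)$ and $X_v=f(P_v)$. The \emph{label} of a point $x\in X$ is the set $\{v:x\in X_v\}$. Each point has at most two preimages, so by~\eqref{e:disj} its label is a face of $K$. Hence the nerve of $\{X_v\}$ is $K$.

We treat the nonempty faces $\sigma$ of $K$ in order of decreasing size. For each $\sigma$ we make $X_\sigma$ contractible by attaching to it new simplices of dimension at most $t+2$. The new points receive the label $\sigma$, and the old labels do not change. This preserves the nerve, the bound $\dim X\le k$, and the sets $X_\tau$ already treated.

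Suppose that it is the turn of $\sigma$. Let $Y=\bigcup_{\tau\supsetneq\sigma}X_\tau$, the set of points whose label strictly contains $\sigma$. The spaces $\partial P_\sigma$ and $Y$ are covered by the sets $P_{\sigma\cup\{v\}}$ and $X_{\sigma\cup\{v\}}$, respectively, for $v\notin\sigma$. These two covers have the same nerve and contractible nonempty intersections, and $f$ respects them. Hence $f\colon\partial P_\sigma\to Y$ is a homotopy equivalence~\cite[Section~4G]{hatcher}. It follows that the space
$$
Q=P_\sigma\cup_{f|\partial P_\sigma}Y
$$
is homotopy equivalent to $P_\sigma$, and so it is contractible.

Let $\varphi\colon Q\to X_\sigma$ be the natural map. Put $Z=X_\sigma\cap f(S)$ and $Z'=\varphi^{-1}(Z)$. Choose triangulations in which $f$ is simplicial and all the sets above are subcomplexes. Then $Q$ is a CW complex, and $Z'$ is its subcomplex formed by the cells coming from $Z\cap Y$ and from $S\cap P_\sigma$. Both $Z$ and $Z'$ have dimension at most $t$.

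The map $\varphi$ restricts to a bijection $Q\setminus Z'\to X_\sigma\setminus Z$. This is clear on $Y$. A point of $X_\sigma$ outside $Y\cup Z$ has label exactly $\sigma$, so it is not one of the points added earlier. It has a single preimage under $f$, and this preimage lies in $P_\sigma\setminus\partial P_\sigma$. Conversely, every point of $P_\sigma\setminus(\partial P_\sigma\cup S)$ is mapped to a point with label exactly $\sigma$.

Thus $X_\sigma$ is obtained by gluing $Q$ to $Z$ along $\varphi\colon Z'\to Z$. Since $Q$ is contractible, $X_\sigma$ is homotopy equivalent to the mapping cone of this map, which has dimension at most $t+1$. So there are a simplicial complex $J$ of dimension at most $t+1$ and a simplicial homotopy equivalence $J\to X_\sigma$. Attach its simplicial mapping cone to $X$. This makes $X_\sigma$ contractible, and the new simplices have dimension at most $t+2$.

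It remains to embed the enlarged complex. Subdivide it so that $X$ is an induced subcomplex, place the new vertices generically in $\R^d$, and extend linearly. Consider two distinct points.
\begin{itemize}
\item If their barycentric coordinates agree at all new vertices, their images are distinct because $X$ is embedded.
\item Otherwise, equality of their images imposes $d$ independent conditions on the new vertices. Such pairs of points depend on at most $(t+2)+k$ parameters. By~\eqref{e:dim}, a generic placement avoids all these coincidences.
\end{itemize}
After the last face has been treated, $X$ is the required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Clearly (i) implies (ii). Let $\{O_v\}$ be a good cover in $\R^d$ with nerve $K$. We build a map $g\colon P\to\R^d$ with $g(P_\sigma)\subseteq O_\sigma$ by decreasing induction on $\sigma$. At each step we extend $g$ from $\partial P_\sigma$ to $P_\sigma$ inside the contractible set $O_\sigma$. If $\sigma\cup\tau\notin K$, then $O_\sigma\cap O_\tau=\emptyset$. So the Gauss map of $g$ is defined on $E(P)$, which gives (iii).

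Assume (iii), and take a model $X\subset\R^d$ from Lemma~\ref{l:repair}. Triangulate $\R^d$ with all $X_v$ as subcomplexes. Let $O_v$ be the interior of the second derived neighborhood of $X_v$. Derived neighborhoods commute with intersections~\cite[Corollary~4.5]{tt}. Hence $O_\sigma$ is empty for $\sigma\notin K$, and for $\sigma\in K$ it is the interior of a regular neighborhood of the contractible polyhedron $X_\sigma$.

If $d\le4$, then $k=1$, each $X_\sigma$ is a tree, and $O_\sigma$ is an open ball. If $d\geq5$, then $X_\sigma$ has codimension at least three. By general position the boundary of its regular neighborhood is simply connected. So $O_\sigma$ is contractible and simply connected at infinity, and it is homeomorphic to $\R^d$ by Stallings' theorem~\cite{stallings62}.
\end{proof}

\heading{Leray complexes.}

\begin{lemma}\label{l:leray}
For $k\geq3$, every $k$-Leray complex $K$ has a model of dimension at most $k$.
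\end{lemma}

\begin{proof}
We construct the complexes $P_\sigma$ in order of decreasing size of $\sigma$. Each is obtained by attaching new simplices to the part $\partial P_\sigma$ already built. By the nerve theorem, $\partial P_\sigma$ is homotopy equivalent to the link of $\sigma$. By the universal coefficient theorem its integral cohomology vanishes in degrees $\geq k$.

Attach cells of dimension at most two to obtain a nonempty simply connected complex $Z$. Since $k\geq3$, the cohomology of $Z$ still vanishes in degrees $\geq k$. So $Z$ has no homology in these degrees, and $H_{k-1}(Z)$ is free. By~\cite[Proposition~4C.1 and Theorem~2C.5]{hatcher}, there is a homotopy equivalence $J\to Z$ from a simplicial complex $J$ of dimension at most $k-1$. Let $P_\sigma$ be the mapping cone of a simplicial approximation of this map. It is contractible and has dimension at most $k$.
\end{proof}

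\begin{proof}[Proof of Theorem~\ref{t:meta} and Corollary~\ref{c:leray}]
For (a), take $P=\sd K$. For fixed $k$, an equivariant triangulation of $E(P)$ can be computed in polynomial time. Its dimension is at most $2k\le2d-3$. Apply Theorems~\ref{t:char} and~\ref{t:ckv}.

For (b), a model of dimension at most $k$ exists by Lemma~\ref{l:leray}. We find one by exhaustive search, using simplicial contractions of subdivisions as certificates of contractibility. Then we proceed as in (a). The last sentence of the theorem is part of Theorem~\ref{t:char}.

For the corollary take $d=2k+1$. The complex $E(P)$ has dimension at most $2k$ and its involution is free. So it has an equivariant map to the $(2k-1)$-connected sphere $S^{2k}$, and Theorem~\ref{t:char} applies.
\end{proof}

\heading{Outside the metastable range.}
Conjecture~3.2 of~\cite{tt} states that $K$ is PL embeddable in $\R^d$ if and only if $\sd K$ is topologically $d$-representable. It is proved there in the metastable range. In general it is false.

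\begin{proposition}
For each $d\geq5$ there is a $d$-dimensional complex $K$ such that $\sd K$ is topologically $d$-representable but $K$ is not PL embeddable in $\R^d$.
\end{proposition}

\begin{proof}
Let $M$ be a triangulated Poincar\'e homology $3$-sphere, and let $S$ be the boundary of a $(d-3)$-simplex. By the double suspension theorem of Edwards and Cannon~\cite{cannon}, the join $M*S$ is homeomorphic to $S^d$. Obtain $K$ from it by deleting one $d$-face $\theta$, and let $b$ be the barycenter of $\theta$.

In $\sd(M*S)$, take the open stars of all vertices other than $b$. They form a good cover in $(M*S)\setminus\{b\}\cong\R^d$, and its nerve is $\sd K$.

Let $\eta$ be a facet of $S$ not contained in $\theta$. Its link in $K$ is $M$, and $K$ is a topological $d$-manifold near an interior point of $\eta$. By invariance of domain, a PL embedding into $\R^d$ would make $K$ a PL manifold near this point. Then $M$ would be a sphere, which it is not.
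\end{proof}

\section{Further questions}\label{s:further}

Theorem~\ref{t:main} determines the dimensions in which patterns of balls can be recognized when inclusions are prescribed. For nerves of good covers it does not give the corresponding answer.

In our realizations, all but seven of the balls are convex. The ball $L$, however, follows a loop whose length has no computable bound, and it meets the convex sets in many components. In a good cover, the nerve theorem determines the fundamental group of every union of the sets. This seems to leave no room for such a loop.

\begin{question}
Is topological $3$-representability decidable?
\end{question}

We expect that it is. An algorithm would presumably have to extend the algorithm for embeddability in $\R^3$ from~\cite{mstw}.

In Corollary~\ref{c:main}(b), the faces of the two cones may cross most faces of $T$ without sharing a vertex with them. The proof needs this freedom.

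\begin{question}
Is it decidable whether a given simplicial complex has a weakly injective map to $\R^3$?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{bk} I.~B\'ar\'any and G.~Kalai. Helly-type problems. \emph{Bull. Amer. Math. Soc.} 59, 2022.

\bibitem{boone} W.\,W.~Boone. The word problem. \emph{Ann. of Math.} 70, 1959.

\bibitem{bj} B.~Bukh and R.\,A.~Jeffs. Planar convex codes are decidable. \emph{SIAM J. Discrete Math.} 37, 2023.

\bibitem{ckv} M.~\v{C}adek, M.~Kr\v{c}\'al and L.~Vok\v{r}\'inek. Algorithmic solvability of the lifting-extension problem. \emph{Discrete Comput. Geom.} 57, 2017.

\bibitem{cannon} J.\,W.~Cannon. Shrinking cell-like decompositions of manifolds. Codimension three. \emph{Ann. of Math.} 110, 1979.

\bibitem{cfs} A.~Chen, F.~Frick and A.~Shiu. Neural codes, decidability, and a new local obstruction to convexity. \emph{SIAM J. Appl. Algebra Geom.} 3, 2019.

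\bibitem{gpp} M.~Grigni, D.~Papadias and C.~Papadimitriou. Topological inference. In \emph{Proc. IJCAI}, 1995.

\bibitem{hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{kinoshita} S.~Kinoshita. On $\theta_n$-curves in $\R^3$ and their constituent knots. In \emph{Topology and Computer Science}, Kinokuniya, 1987.

\bibitem{knpz} R.~Kontchakov, Y.~Nenov, I.~Pratt-Hartmann and M.~Zakharyaschev. Topological logics with connectedness over Euclidean spaces. \emph{ACM Trans. Comput. Log.} 14, 2013.

\bibitem{mstw} J.~Matou\v{s}ek, E.~Sedgwick, M.~Tancer and U.~Wagner. Embeddability in the 3-sphere is decidable. \emph{J. ACM} 65, 2018.

\bibitem{mihailova} K.\,A.~Mihailova. The occurrence problem for direct products of groups. \emph{Dokl. Akad. Nauk SSSR} 119, 1958.

\bibitem{novikov} P.\,S.~Novikov. On the algorithmic unsolvability of the word problem in group theory. \emph{Trudy Mat. Inst. Steklov.} 44, 1955.

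\bibitem{rs} C.\,P.~Rourke and B.\,J.~Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem{sss} M.~Schaefer, E.~Sedgwick and D.~\v{S}tefankovi\v{c}. Recognizing string graphs in NP. \emph{J. Comput. System Sci.} 67, 2003.

\bibitem{ss} M.~Schaefer and D.~\v{S}tefankovi\v{c}. Decidability of string graphs. \emph{J. Comput. System Sci.} 68, 2004.

\bibitem{skopenkov} A.~Skopenkov. On the Haefliger--Hirsch--Wu invariants for embeddings and immersions. \emph{Comment. Math. Helv.} 77, 2002.

\bibitem{stallings62} J.~Stallings. The piecewise-linear structure of Euclidean space. \emph{Proc. Cambridge Philos. Soc.} 58, 1962.

\bibitem{stallings65} J.~Stallings. The embedding of homotopy types into manifolds. Notes, Princeton University, 1965.

\bibitem{tancer10} M.~Tancer. Non-representability of finite projective planes by convex sets. \emph{Proc. Amer. Math. Soc.} 138, 2010.

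\bibitem{tancer13} M.~Tancer. Intersection patterns of convex sets via simplicial complexes: a survey. In \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013.

\bibitem{tt} M.~Tancer and D.~Tonkonog. Nerves of good covers are algorithmically unrecognizable. \emph{SIAM J. Comput.} 42, 2013. Statement numbers refer to arXiv:1205.6082.

\bibitem{white} M.~White. $d$-representability as an embedding problem. arXiv:2205.10099.

\bibitem{wu} W.-T.~Wu. \emph{A Theory of Imbedding, Immersion, and Isotopy of Polytopes in a Euclidean Space}. Science Press, 1965.

\end{thebibliography}

\end{document}
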